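\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{teo}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}

\begin{document}

\title{Theta series as complete invariants for $S_n$ number fields and their lattices}
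\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mantilla-Soler and Rivera proved that a totally real number field of fundamental discriminant is determined by the isometry class of its integral trace form. We show that, apart from finitely many fields in each degree, the representation numbers of the form already determine the field. This was known only up to degree $4$. In fact, the ring of integers of such a field is the only Euclidean lattice with its theta series. For $S_n$ fields with a complex place, $n\ge 3$, the same holds with no exceptions and no condition on the ramification. We also prove two further results on totally real fields of a given degree and fundamental discriminant. Any $k$ of them have linearly independent theta series once their discriminants are large, and only finitely many of them have their shape in a given proper special subset of the space of lattices.
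\end{abstract}

\section{Introduction}

We begin with the statements of the theorems. Afterwards we discuss the work that precedes them, and explain where the hypotheses and the proofs come from.

\subsection{Main results}

A \emph{lattice} is a free $\Z$-module of finite rank with a real positive definite quadratic form $|\cdot|^2$. Its theta series is
\[\theta_\Lambda(z)=\sum_{x\in\Lambda}e^{\pi i z|x|^2},\qquad \mathrm{Im}(z)>0 .\]
Knowing $\theta_\Lambda$ is the same as knowing the Laplace spectrum of the flat torus $(\Lambda\otimes\R)/\Lambda$. We call $\Lambda$ \emph{spectrally rigid} if every lattice with the same theta series is isometric to $\Lambda$.

A number field $K$ carries the Minkowski form $|x|^2=\sum_{\sigma:K\to\C}|\sigma(x)|^2$. If $K$ is totally real this is the trace form $\Tr_{K/\Q}(x^2)$. A \emph{lattice in $K$} is the $\Z$-span of a $\Q$-basis of $K$, equipped with the Minkowski form. We write $d_K$ for the discriminant of $K$, and $\theta_K$ for the theta series of the ring of integers $O_K$. An \emph{$S_n$ field} is a field of degree $n$ whose Galois closure has group $S_n$.

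\begin{teo}[cf. Theorem \ref{Complete}]
Let $n\geq 3$. The equivalence
\[\theta_K=\theta_L\quad\text{if and only if}\quad K\cong L\]
holds for every number field $L$ in each of the following cases.
\begin{enumerate}[(i)]
\item $K$ is an $S_n$ field with a complex place.
\item $K$ is totally real of degree $n$ and fundamental discriminant, and lies outside a finite set depending only on $n$.
\end{enumerate}
\end{teo}

Fields of fundamental discriminant are $S_n$ fields \cite{Kondo}, and there are infinitely many of them of each signature \cite{Ked}. We deduce the theorem from a stronger one, in which the second lattice need not come from a number field.

\begin{teo}[cf. Theorem \ref{Rigid}]
For each $n$ there is a constant $C(n)$ such that the following holds for every $S_n$ field $K$.
\begin{enumerate}[(i)]
\item If $K$ has a complex place, then every lattice in $K$ is spectrally rigid.
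\item If $K$ is totally real and $d_K\geq (2m_K)^{C(n)}$, with $m_K$ as in Definition \ref{DefM}, then $O_K$ is spectrally rigid.
\end{enumerate}
\end{teo}

\begin{definition}\label{DefM}
We let $m_K$ be the product of the odd primes $p$ that lie below a prime of $K$ with ramification index at least $3$. For a product $E$ of number fields, $m_E$ is the least common multiple of these numbers over the factors.
\end{definition}

\begin{remark}
One has $m_K^2\mid d_K$. If $d_K$ is fundamental, or the different of $K$ is square free, then $m_K=1$. By Hermite's theorem, the inequality in (ii) excludes only finitely many such fields.
\end{remark}

\begin{example}
For $n\ge3$ the polynomial $x^n-x-1$ defines an $S_n$ field $K$ \cite{Osada}, and it has at most two real roots. So all orders and all fractional ideals of $K$ are spectrally rigid, and no other number field has theta series $\theta_K$. The restriction $n\geq3$ in the first theorem is needed, since $\Z[\sqrt2]$ and $\Z[\sqrt{-2}]$ both have Minkowski form $2x^2+4y^2$.
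\end{example}

\subsubsection{Some applications}

Let $K^0$ and $O_K^0$ be the sets of elements of trace zero in $K$ and in $O_K$. The method applies to linear relations among theta series as well as to equalities.

\begin{teo}[cf. Theorem \ref{Independent}]
Let $n\geq3$ and $k\geq2$. Let $K_1,\dots,K_k$ be pairwise non-isomorphic totally real fields of degree $n$, whose discriminants are fundamental and larger than a constant $C(n,k)$. Then $\theta_{K_1},\dots,\theta_{K_k}$ are linearly independent. So are the theta series of $O_{K_1}^0,\dots,O_{K_k}^0$.
\end{teo}

The \emph{shape} of $K$ is the similarity class of the lattice $O_K^\perp=(\Z+nO_K)\cap K^0$. Let $q_0$ be a real positive definite form in $n-1$ variables, and let $H\subseteq\SL_{n-1}$ be an algebraic subgroup defined over $\Q$ that is closed under taking adjoints with respect to $q_0$. We call the set of similarity classes of the forms $h^tq_0h$, $h\in H(\R)$, a \emph{special subset} of the space of shapes. It is \emph{proper} if $H\neq \SL_{n-1}$. Points, compact flats and the locus of rectangular lattices are examples of proper special subsets.

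\begin{teo}[cf. Theorem \ref{Special}]
Let $n\geq3$. A proper special subset contains the shapes of only finitely many totally real fields of degree $n$ and fundamental discriminant.
\end{teo}

\begin{remark}
The last theorem is effective. The constants $C(n)$ and $C(n,k)$ are not, because Proposition \ref{Finite} uses Dickson's lemma. We do not know whether the exceptional set in the first theorem is empty.
\end{remark}

\subsection{Motivation and earlier work}

Mantilla-Soler and Rivera \cite{MR} ask for an object attached to a number field that determines it, and they propose the integral trace form. The theta series is a coarser object. It is a single function, a classical modular form when $K$ is totally real, and it plays the role for the additive structure of $O_K$ that the Dedekind zeta function plays for the multiplicative one.

\begin{question}
Can a number field be recovered from the spectrum of the torus $(K\otimes\R)/O_K$?
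\end{question}

Four lines of work bear on this question.

\begin{itemize}
\item[(i)] \emph{Integral trace forms.} In \cite{MR} an isometry between two trace forms is studied through its Casimir pairings. These are bounded at infinity, and integral at odd primes whose ramification indices are at most $2$. We extend this idea in \S\ref{Casimir}, and we use one of its consequences.

\begin{theorem}[{\cite[Corollary 5.4]{MR}}]\label{ThmMR}
Two totally real number fields of fundamental discriminant with isometric integral trace forms are isomorphic.
\end{theorem}

\item[(ii)] \emph{Theta series in small degree.} Barquero-Sanchez, Mantilla-Soler and Ryan \cite{BMR} showed that the theta series of $O_K^0$ separates totally real fields of degree $n\le4$ and fundamental discriminant prime to $n$. They conjectured that for quartic fields of a given square free discriminant these series are linearly independent. Their proof passes from theta series to lattices by means of the following result, which is what limits the degree.

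\begin{theorem}[Schiemann \cite{Sch}]\label{ThmSch}
Every lattice of rank at most $3$ is spectrally rigid.
\end{theorem}

Theorem \ref{Independent} extends their theorem to all degrees, for large discriminants. It also rules out relations with a bounded number of terms, but it does not settle their conjecture.

\item[(iii)] \emph{Isospectral lattices.} Theorem \ref{ThmSch} fails in rank $16$ \cite{Mil}, and indeed in every rank from $4$ on, where counterexamples come in continuous families \cite{CS}. Wolpert \cite{Wol} proved that the lattices that are not spectrally rigid lie on a proper subvariety, which he described by linear equations. This does not decide the matter for any particular integral lattice.

\item[(iv)] \emph{Shapes.} For $n\le5$ the shapes of $S_n$ fields are equidistributed \cite{BH}. On the other hand, special subsets can contain infinitely many shapes. Totally real cubic fields with a fixed quadratic resolvent have finitely many shapes among them \cite{BS}, and the shapes of the complex ones lie on geodesics \cite{Har}. Harron also shows in \cite{Har} that a complex cubic field is determined by its shape, and Proposition \ref{ComplexIso} below is in the same spirit. At the end of \cite{MR} it is asked whether rings of integers of totally real fields are random among lattices. Theorem \ref{Special} gives a sense in which they are generic in every degree.
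\end{itemize}

\subsubsection{Motivation behind the definition of $m_K$}

Pairs of lattices with equal theta series lie in finitely many linear families. By Poisson summation, the duals of the lattices in a maximal family again form a linear family. It follows that each maximal family comes with one rational tensor, a projection, which is self-adjoint for all the forms in it. We must show that a trace form admits no such tensor of small height, apart from the obvious ones.

Written in terms of the embeddings of $K$, the tensor becomes a matrix $U$ of algebraic numbers whose conjugates are bounded by $1$. An odd prime with ramification indices at most $2$ adds nothing to the denominators of $U$, and it forces $U$ to commute with inertia modulo that prime. Thus the primes dividing $2m_K$ raise the height of $U$, while all other ramified primes impose congruences on it. When $d_K$ exceeds a large power of $2m_K$, one of these congruences has to be an equality. The family is then so large that it consists of isometric pairs. At a complex place the Galois conjugates of the Minkowski form give the needed equalities at once, which is why no hypothesis is required there.

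\subsection{Outline of the paper}

In \S\ref{Families} we study linear families of lattices with dependent theta series, with no reference to number fields. In \S\ref{Perm} we collect the facts on permutation representations that we need, including a criterion for two fields to be isomorphic. In \S\ref{Casimir} we attach Casimir matrices to tensors and estimate them, first locally and then globally. The theorems stated above are proved in \S\ref{Consequences}.

\section{Linear families of theta series}\label{Families}

Let $S$ be the space of real symmetric $n\times n$ matrices and $S^+$ the cone of positive definite ones. We write $a[x]=x^tax$, and $\theta_q$ for the theta series of the lattice $(\Z^n,q)$. A subspace is \emph{rational} if it is spanned by vectors with rational coordinates. Counting points in large balls shows that the theta series of a lattice determines its rank and its determinant.

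Fix $k\geq2$. We call $q=(q_1,\dots,q_k)\in (S^+)^k$ \emph{dependent} if $\theta_{q_1},\dots,\theta_{q_k}$ are linearly dependent. Products and inverses of tuples are taken componentwise.

\begin{definition}
A \emph{family} is a rational subspace $\W\subseteq S^k$ such that $\W^+:=\W\cap(S^+)^k$ is nonempty and, for some nonzero $c\in\Q^k$,
\begin{equation}\label{Relation}
\sum_{j=1}^k c_j\,\#\{x\in\Z^n:\ a_j[x]=\nu(a)\text{ for all }a\in\W\}=0
\end{equation}
for every linear form $\nu$ on $\W$. We write $W_j\subseteq S$ for the $j$-th projection of $\W$.
\end{definition}

The sets in \eqref{Relation} are finite because $\W^+\neq\emptyset$. Summing \eqref{Relation} over the forms $\nu$ with a given value at $q$ shows that every $q\in\W^+$ is dependent.

Conversely, every dependent tuple $q$ lies in a family. Indeed, dependence means that the equations $\sum_jc_j\#\{x:q_j[x]=s\}=0$, $s\in\R$, have a nonzero solution $c$, which we may take rational. Let $\W$ be the smallest rational subspace containing $q$. Two rational linear forms agree on $\W$ exactly when they agree at $q$, so \eqref{Relation} holds.

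\subsection{Finiteness}

The next proposition is a version for $k$-tuples of Wolpert's description in \cite{Wol}. We use the following fact from Minkowski's reduction theory \cite[Chapter 12]{Cas}: every lattice has a basis whose Gram matrix is \emph{reduced}, and the reduced matrices of size $n$ lie in a cone generated by finitely many integral positive semidefinite matrices.

\begin{proposition}\label{Finite}
For given $n$ and $k$, finitely many families contain all dependent tuples of reduced matrices.
\end{proposition}

\begin{proof}
Every tuple of reduced matrices has the form $\pi(t)=\sum_{i=1}^Nt_ia^{(i)}$ with all $t_i>0$. Here $(a^{(1)},\dots,a^{(N)})$ is one of finitely many lists of $k$-tuples of integral positive semidefinite matrices with $\sum_i a^{(i)}\in(S^+)^k$. Fix one list. For each $j$ and each $x\in\Z^n$ there is a vector $u(j,x)\in\Z_{\geq0}^N$ with $\pi(t)_j[x]=u(j,x)\cdot t$.

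Let $X\subseteq\R^N$ be a rational subspace and $X^+=X\cap\R_{>0}^N$. We show by induction on $\dim X$ that finitely many families contain the dependent tuples in $\pi(X^+)$. We may assume $X^+\neq\emptyset$. For a linear form $\nu$ on $X$, let $R(\nu)\in\Z^k$ be the vector with $j$-th entry $\#\{x:u(j,x)|_X=\nu\}$. If the $R(\nu)$ do not span $\Q^k$, then $\pi(X)$ is a family and we are done. Suppose that they span. It suffices to show that the $t\in X^+$ with $\pi(t)$ dependent lie on finitely many rational hyperplanes of $X$.

For $t\in X^+$ let $F(t)\subseteq\Q^k$ be the span of the vectors $\sum_{\nu(t)=s}R(\nu)$, $s\in\R$. Then $\pi(t)$ is dependent if and only if $F(t)\neq\Q^k$. For a proper subspace $F\subset\Q^k$, the set
\[\{u\in\Z_{\geq0}^N:\ R(u|_X)\notin F\}\]
is nonempty. By Dickson's lemma it has finitely many minimal elements for the coordinatewise order. Let $\mathcal N_F$ be the set of their restrictions to $X$.

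Suppose that the elements of $\mathcal N_F$ take distinct values at $t\in X^+$, and let $\nu\in\mathcal N_F$ take the least one. All coordinates of $t$ are positive, so every $\nu'\neq\nu$ with $R(\nu')\notin F$ satisfies $\nu'(t)>\nu(t)$. Hence $F(t)$ contains a vector congruent to $R(\nu)$ modulo $F$, and
\begin{equation}\label{Step}
F\subseteq F(t)\quad\Longrightarrow\quad F+\Q R(\nu)\subseteq F(t).
\end{equation}
Start from $F=0$, and repeatedly pass from a proper subspace $F$ to all the subspaces $F+\Q R(\nu)$ with $\nu\in\mathcal N_F$. The dimension grows at each step, so only finitely many $F$ occur. They give finitely many rational hyperplanes $\{\nu=\nu'\}$ of $X$, with $\nu\neq\nu'$ in $\mathcal N_F$. If $t\in X^+$ avoids all of them, then $k$ applications of \eqref{Step} give $F(t)=\Q^k$.
\end{proof}

\subsection{Maximal families and duality}

Every family is contained in one that is maximal under inclusion. We fix once and for all a finite set $\mathfrak F(n,k)$ of maximal families that contain all dependent tuples of reduced matrices.

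A matrix $q\in S^+$ defines an inner product on the space $M_n(\R)$ of bilinear forms by
\[\langle a,b\rangle_q=\tr(q^{-1}aq^{-1}b^t).\]

\begin{proposition}\label{Maximal}
Let $\W$ be a maximal family and let $q\in\W^+$.
\begin{enumerate}[(i)]
\item If $a,b\in\W$, then $aq^{-1}b+bq^{-1}a\in\W$.
\item The orthogonal projection of $M_n(\R)$ onto $W_j$ with respect to $\langle\cdot,\cdot\rangle_{q_j}$ is rational, and it does not depend on $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Poisson summation gives $\theta_{q_j^{-1}}(-1/z)=(z/i)^{n/2}\det(q_j)^{1/2}\theta_{q_j}(z)$. So the inverse of a dependent tuple is dependent, and lies in a family. There are only countably many families. By Baire's theorem one of them, say $\W^\vee$, contains the inverses of all points in a nonempty open subset of $\W^+$. Inversion is a rational map, so $\W^\vee$ contains the inverses of all points of $\W^+$.

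In the same way some family contains the inverses of all points of $(\W^\vee)^+$. This family contains $\W^+$, so it equals $\W$ by maximality. Differentiating inversion at $q$ and at $q^{-1}$, we obtain
\begin{equation}\label{Dual}
q^{-1}\W q^{-1}=\W^\vee .
\end{equation}
For $a\in\W$, the coefficient of $t^2$ in $(q+ta)^{-1}$ is $q^{-1}aq^{-1}aq^{-1}$, and it lies in $\W^\vee$. Hence $aq^{-1}a\in\W$, and (i) follows by polarization. By \eqref{Dual}, the orthogonal complement of $W_j$ is
\[\{b\in M_n(\R):\ \tr(ab^t)=0\text{ for all }a\in W_j^\vee\}.\]
This subspace is rational and independent of $q$, which proves (ii).
\end{proof}

\begin{remark}
The passage from a linear set of inverses to the Jordan product in (i) is due to Jensen \cite{Jen}; see also \cite{BES}.
\end{remark}

\subsection{Large families}

Let $B$ denote a decomposition $\R^n=B_0\oplus\dots\oplus B_s$, with $s\geq0$, and let $S(B)\subseteq S$ be the space of forms for which the blocks $B_i$ are mutually orthogonal. A \emph{sign change} is a linear map that acts as $\pm1$ on each block. Two vectors $x,y$ satisfy $a[x]=a[y]$ for all $a\in S(B)$ if and only if $x=\epsilon y$ for a sign change $\epsilon$. The next lemma is a variant of Frobenius's theorem on linear maps that preserve the determinant.

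\begin{lemma}\label{Congruence}
Let $q\in S(B)\cap S^+$ and $q'\in S^+$. Let $\psi:S(B)\to S$ be a linear map such that $q^{-1}a$ and $q'^{-1}\psi(a)$ have the same characteristic polynomial for all $a$. Then there is $g\in\GL_n(\R)$ with $\psi(a)=g^tag$ for all $a\in S(B)$.
\end{lemma}

\begin{proof}
Changing bases on both sides, we may assume that $q=q'=1$ and that each block is spanned by standard basis vectors. Then $\psi$ preserves eigenvalues. So it preserves rank, positive semidefiniteness and the inner product $\tr(ab)$. The matrix units $e_{ii}$ go to mutually orthogonal projections of rank one. After an orthogonal change of basis we have $\psi(e_{ii})=e_{ii}$.

Let $i\neq j$ be indices in the same block, and put $y=\psi(e_{ij}+e_{ji})$. Then $y$ has zero diagonal, $\tr(y^2)=2$, and $e_{ii}+e_{jj}+y$ is positive semidefinite. Hence $y=\epsilon_{ij}(e_{ij}+e_{ji})$ with $\epsilon_{ij}=\pm1$. The all-ones matrix of a block has rank one, and so does its image. Therefore $\epsilon_{ij}=\epsilon_i\epsilon_j$ for some signs $\epsilon_i$, and we take $g=\mathrm{diag}(\epsilon_i)$.
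\end{proof}

\begin{proposition}\label{Large}
Suppose that $B_0$ is a rational line, and that $B_1\oplus\dots\oplus B_s$ is a rational hyperplane whose rational points project injectively to $B_1$. Let $\W\subseteq S^2$ be a family, and let $(q,q')\in\W^+$ satisfy $q\in S(B)\subseteq W_1$. Then the lattices $(\Z^n,q)$ and $(\Z^n,q')$ are isometric.
\end{proposition}

\begin{proof}
Taking $\nu=0$ in \eqref{Relation} gives $c_1=-c_2$. So there is a bijection $f$ of $\Z^n$ with $a_2[y]=a_1[f(y)]$ for all $a\in\W$ and $y\in\Z^n$. In particular $\W$ is the graph of a linear map $\psi:W_1\to S$. We have $\det a_1=\det a_2$ on $\W^+$, hence on all of $\W$. Applying this to $a_1-tq$ verifies the hypothesis of Lemma \ref{Congruence}. Thus $\psi(a)=g^tag$ on $S(B)$, and $\det g=\pm1$.

Put $\Lambda=g\Z^n$. Since $a[gy]=a[f(y)]$ for all $a\in S(B)$, the group $\Lambda$ is covered by the finitely many groups $\epsilon\Z^n$, where $\epsilon$ is a sign change. One of the groups $\Lambda\cap\epsilon\Z^n$ therefore has rank $n$. Replacing $g$ by $\epsilon g$, we may assume $\Lambda\subseteq\Q^n$.

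Let $x'\in\Lambda$, and write $x'=\epsilon x$ with $x\in\Z^n$. The components of $x$ and $x'$ in $B_1\oplus\dots\oplus B_s$ are rational, and their projections to $B_1$ agree up to sign. By hypothesis these components agree up to sign. Hence $\Lambda\subseteq\Z^n\cup\epsilon_0\Z^n$, where $\epsilon_0$ changes the sign of $B_0$ only. A group is never the union of two proper subgroups, so $\Lambda\subseteq\epsilon\Z^n$ for some $\epsilon\in\{1,\epsilon_0\}$. As $\det g=\pm1$, we get $\epsilon g\in\GL_n(\Z)$, and $q'=(\epsilon g)^tq(\epsilon g)$.
\end{proof}

\section{Permutation representations}\label{Perm}

Let $G_\Q=\mathrm{Gal}(\overline\Q/\Q)$, where $\overline\Q\subset\C$, and let $\iota\in G_\Q$ be complex conjugation. Let $E$ be a product of number fields, of dimension $n$ over $\Q$. The group $G_\Q$ permutes the homomorphisms $\sigma_1,\dots,\sigma_n:E\to\overline\Q$, and we write $P_E(\gamma)$ for the permutation matrix of $\gamma$. We identify permutations with their matrices.

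A $\Q$-basis $b_1,\dots,b_n$ of $E$ has the \emph{embedding matrix} $A=(\sigma_i(b_j))$. If $q$ is the Gram matrix of the Minkowski form in this basis, then
\begin{equation}\label{Galois}
\gamma(A)=P_E(\gamma)^{-1}A,\qquad q=A^tP_E(\iota)A,\qquad \gamma(q)=A^tP_E(\gamma\iota\gamma^{-1})A .
\end{equation}

Let $V\subset\R^n$ be the hyperplane of vectors with coordinate sum zero. We view $\fsl(V)$ inside $M_n(\R)$ by letting it annihilate $(1,\dots,1)^t$. An involution in $S_n$ is of \emph{Klein type} if $n=4$ and it is a product of two disjoint transpositions. For $n\geq3$, the conjugates of any other involution generate a nonabelian group.

\begin{lemma}\label{Lie}
Let $n\geq3$, and let $\mathcal C\subset S_n$ be a conjugacy class of involutions not of Klein type.
\begin{enumerate}[(i)]
\item The real Lie algebra generated by the matrices $1-\tau$, $\tau\in\mathcal C$, contains $\fsl(V)$.
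\item If $n\geq4$, so does the real Lie algebra generated by the matrices $\tau\tau'$, $\tau,\tau'\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the Lie algebra $\mathfrak s$ is normalized by $S_n$. It contains $\tau\tau'-\tau'\tau\in\fso(V)$, which is nonzero for suitable $\tau,\tau'$. The $S_n$-module $\fso(V)\cong\bigwedge^2V$ is irreducible, so $\fso(V)\subseteq\mathfrak s$.

Next, $\mathfrak s$ contains a symmetric matrix $Y$ that preserves $V$ and is not scalar on it. In (i) take $Y=1-\tau$, noting that $\tau\ne1$ has at least two orbits and so fixes a nonzero vector of $V$. In (ii) take $Y=g+g^{-1}$ with $g=\tau\tau'\neq1$. If $g$ has at least two orbits, then $Y|_V$ has the eigenvalue $2$ but is not equal to $2$. If $g$ is an $n$-cycle, then $Y|_V$ has the distinct eigenvalues $2\cos(2\pi/n)$ and $2\cos(4\pi/n)$.

Thus $[\fso(V),Y]$ is a nonzero space of traceless symmetric endomorphisms of $V$. All such endomorphisms form an irreducible real $\fso(V)$-module, so they lie in $\mathfrak s$.
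\end{proof}

\subsection{A criterion for two fields to be isomorphic}

\begin{lemma}\label{Criterion}
Let $K,L$ be number fields of degree $n\geq3$, and let $N$ be a normal subgroup of $G_\Q$. Suppose that $P_K(N)=S_n$, or that $n\geq4$ and $P_K(N)=A_n$. If the restrictions of $P_K$ and $P_L$ to $N$ are isomorphic complex representations, then $K\cong L$.
\end{lemma}

\begin{proof}
The two restrictions have the same kernel. So their images have the same order, and are equal. Hence they differ by an automorphism of $S_n$ or $A_n$, which preserves the number of fixed points of each permutation. Every automorphism of these groups is conjugation by an element of $S_n$, except when $n=6$. The exceptional automorphisms send $3$-cycles to permutations without fixed points, so they are excluded here.

Thus there is an $N$-equivariant bijection $\beta$ from the embeddings of $K$ to those of $L$. It is unique, because $P_K(N)$ has trivial centralizer in $S_n$. For $\gamma\in G_\Q$ the bijection $\gamma\beta\gamma^{-1}$ is also $N$-equivariant, so it equals $\beta$. Therefore $\beta$ is $G_\Q$-equivariant, and $K\cong L$.
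\end{proof}

\begin{proposition}\label{ComplexIso}
Let $K$ be an $S_n$ field with a complex place, $n\geq3$, and let $L$ be a number field. If $O_K$ and $O_L$ are isometric, then $K\cong L$.
\end{proposition}

\begin{proof}
Choose integral bases with the same Gram matrix $q$, and let $A_K,A_L$ be their embedding matrices. If $n=3$, then by \eqref{Galois} the entries of $q$ generate the image of the real embedding of $K$. So $L$ is not totally real, and its real embedding has the same image.

Let $n\geq4$ and put $U=A_LA_K^{-1}$. By \eqref{Galois}, for all conjugates $\iota',\iota''$ of $\iota$ we have
\begin{equation}\label{Intertwine}
U^tP_L(\iota')U=P_K(\iota'),\qquad\text{and hence}\qquad U^{-1}P_L(\iota'\iota'')U=P_K(\iota'\iota'').
\end{equation}
The products $\iota'\iota''$ generate a normal subgroup $N$. If $P_K(\iota)$ is not of Klein type, then $P_K(N)$ has an element of order greater than $2$, so it contains $A_n$. Lemma \ref{Criterion} now applies.

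In the remaining case, choose conjugates $\iota_1,\iota_2,\iota_3$ of $\iota$ whose images under $P_K$ are the three involutions of the Klein group. By \eqref{Intertwine}, $P_L(\iota_a\iota_b)$ is an involution without fixed points whenever $a\neq b$. So the $P_L(\iota_a)$ are three distinct conjugate involutions in one coset of the Klein group, and only the trivial coset contains three involutions. Thus $\iota_1$ and $\iota_2\iota_3$ have the same image under both $P_K$ and $P_L$. Comparing the two parts of \eqref{Intertwine} gives $U^tU=1$.

The Klein group has four common eigenlines, each spanned by a vector with entries $\pm1$. The matrix $U$ permutes these lines and satisfies $U^tU=1$, so it is rational. Now $U=\gamma(U)=P_L(\gamma)^{-1}UP_K(\gamma)$ for all $\gamma$, and Lemma \ref{Criterion} applies with $N=G_\Q$.
\end{proof}

\section{Casimir matrices associated to tensors}\label{Casimir}

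Fix integers $\alpha,\beta\geq0$ with $\delta:=\alpha+\beta\geq1$, and let
\[\rho(g)=g^{\otimes\alpha}\otimes\big((g^t)^{-1}\big)^{\otimes\beta}\]
be the corresponding representation of $\GL_n$ on $\R^{n^\delta}$. It satisfies $\rho(g^t)=\rho(g)^t$. We write $d\rho$ for its differential. Three cases will occur: vectors, with $\rho(g)x=gx$; bilinear forms, with $\rho(g)a=(g^t)^{-1}ag^{-1}$; and endomorphisms, with $\rho(g)X=gXg^{-1}$.

Throughout this section $E$ is a product of totally real number fields, of dimension $n$. We fix a positive integer $r$ and a lattice $\Lambda$ with $rO_E\subseteq\Lambda\subseteq O_E$. Let $A$ be the embedding matrix of a basis of $\Lambda$, and let $q=A^tA$. Let $W\subseteq\R^{n^\delta}$ be a rational subspace. The orthogonal projection $\Pi$ onto $W$ for the inner product with Gram matrix $\rho(q)$ is rational. Let $M$ be a positive integer such that $M\Pi$ is integral.

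\begin{definition}
The \emph{Casimir matrix} of $W$ is $U=\rho(A)\,\Pi\,\rho(A)^{-1}$.
\end{definition}

For $\rho(g)=g$, the entries of $U$ are the Casimir pairings $\langle\sigma_j,\sigma_i\circ\Pi\rangle$ of \cite{MR}. In general $U$ is the orthogonal projection onto $\rho(A)W$ for the standard inner product. So $U$ is symmetric, and its entries have absolute value at most $1$. They lie in the Galois closure of $E$. By \eqref{Galois} the group $G_\Q$ permutes them, so all their conjugates also have absolute value at most $1$.

\subsection{Local estimates}

Let $p$ be a prime and let $v$ be a valuation of $\overline\Q$ with $v(p)=1$. The valuation of a matrix is the least valuation of its entries. If $p\nmid 2m_E$, then $p$ is tame in $E$ with ramification indices at most $2$. In that case the image under $P_E$ of the inertia group of $v$ is generated by a permutation $\tau_v$ with $\tau_v^2=1$, and $v(d_E)$ is the number of $2$-cycles of $\tau_v$.

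The integrality in (ii) below extends to tensors the case of ramification index $2$ in \cite[Proposition 4.2]{MR}. The congruence that comes with it is what we shall use globally.

\begin{lemma}\label{Local}
Suppose that $\Lambda=O_E$.
\begin{enumerate}[(i)]
\item For every $p$ we have $v(MU)\geq-\delta n^2$.
\item If $p\nmid2m_E$, then $v(MU)\geq0$ and $v\big([\,d\rho(1-\tau_v),\,MU\,]\big)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime of ramification index $e$ divides the different to order at most $e-1+e\,v(e)\leq en$. Hence
\begin{equation}\label{DiscBound}
v(d_E)\leq n^2 .
\end{equation}
Since $v(A)\geq0$ and $\det(A)^2=d_E$, we get $v(A^{-1})\geq-n^2$, and (i) follows.

For (ii), write $\tau=\tau_v$ and consider the one-parameter group of symmetric matrices
\[\lambda(z)=\frac{1+\tau}{2}+z\,\frac{1-\tau}{2}.\]
Inertia acts trivially on the residue field, so $v((1-\tau)A)>0$ by \eqref{Galois}. The Galois closure of $E$ has ramification index at most $2$ at $p$, so in fact $v((1-\tau)A)\geq1/2$. Hence $A_0=\lambda(\sqrt p)^{-1}A$ satisfies $v(A_0)\geq0$. Moreover $v(\det\lambda(\sqrt p))=v(d_E)/2=v(\det A)$, so $v(A_0^{-1})\geq0$ as well. Thus
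\[MU=\rho(\lambda(\sqrt p))\,Y\,\rho(\lambda(\sqrt p))^{-1},\qquad\text{where }Y=\rho(A_0)\,M\Pi\,\rho(A_0)^{-1}\text{ and }v(Y)\geq0 .\]

Write $\rho(\lambda(z))=\sum_wz^wQ_w$. The $Q_w$ are symmetric, mutually orthogonal idempotents with sum $1$, and their entries lie in $\Z[1/2]$. We have
\[Q_w\,MU\,Q_{w'}=(\sqrt p)^{\,w-w'}\,Q_wYQ_{w'},\]
so this matrix has valuation at least $(w-w')/2$. As $U$ is symmetric, its transpose is $Q_{w'}MUQ_w$, which has valuation at least $(w'-w)/2$. Therefore
\[v(Q_w\,MU\,Q_{w'})\geq|w-w'|/2 .\]
Summing over $w$ and $w'$ gives $v(MU)\geq0$. Finally $d\rho(1-\tau)=2\sum_w wQ_w$. So the commutator equals $\sum_{w\neq w'}2(w-w')\,Q_wMUQ_{w'}$, which has positive valuation.
\end{proof}

\subsection{From congruences to equalities}

Call a prime $p\nmid2m_E$ \emph{exceptional} for $W$ if, for some $v$ above $p$, the matrices $U$ and $d\rho(1-\tau_v)$ do not commute. If $p\nmid 2m_E$ is not exceptional, then $\rho(A)W$ is stable under $d\rho(1-\tau_v)$ for every $v$ above $p$.

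\begin{theorem}\label{Global}
The product of the exceptional primes is at most $(2rMm_E)^{C_1}$, where $C_1$ is effective and depends only on $n$ and $\delta$.
\end{theorem}

\begin{proof}
Passing from the basis of $\Lambda$ to a basis of $O_E$ leaves $U$ unchanged. It replaces $\Pi$ by $\rho(h)\Pi\rho(h)^{-1}$, where $h$ and $rh^{-1}$ are integral. So we may assume $\Lambda=O_E$, after replacing $M$ by $r^\delta M$.

Put $M'=M(2m_E)^{\delta n^2}$. By Lemma \ref{Local}, the entries of $M'U$ are algebraic integers. For each involution $\tau\in S_n$ with $[d\rho(1-\tau),U]\neq0$, choose a nonzero entry $\xi_\tau$ of $[d\rho(1-\tau),M'U]$. It is an algebraic integer of degree at most $n!$. Its conjugates have absolute value at most $C_0M'$, with $C_0\ge1$ depending only on $n$ and $\delta$. So its norm is a nonzero integer of absolute value at most $(C_0M')^{n!}$.

By Lemma \ref{Local}(ii), each exceptional prime divides the norm of some $\xi_\tau$. There are at most $n!$ choices of $\tau$, so the product of the exceptional primes is at most $(C_0M')^{(n!)^2}$.
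\end{proof}

\begin{corollary}\label{Stable}
Let $E=K$ be a totally real $S_n$ field, $n\geq3$, with $d_K>(2rMm_K)^{n^2(C_1+1)}$. Then there is a conjugacy class $\mathcal C$ of involutions in $S_n$ such that $\rho(A)W$ is stable under $d\rho(1-\tau)$ for all $\tau\in\mathcal C$. If $\mathcal C$ is not of Klein type, then $\rho(A)W$ is stable under $\fsl(V)$. If $d_K$ is fundamental, then $\mathcal C$ can be taken to be the class of transpositions.
\end{corollary}

\begin{proof}
Let $f$ be the product of the ramified primes that do not divide $2m_K$. By \eqref{DiscBound} we have $d_K\leq(2m_Kf)^{n^2}$, so $f>(2rMm_K)^{C_1}$. By Theorem \ref{Global}, some $p\mid f$ is not exceptional. The $\tau_v$ with $v$ above $p$ form a conjugacy class $\mathcal C$ with the required property. The second claim follows from Lemma \ref{Lie}(i). If $d_K$ is fundamental, then $v(d_K)=1$ and $\tau_v$ is a transposition.
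\end{proof}

\section{Arithmetic consequences}\label{Consequences}

Let $K$ be a number field of degree $n\geq3$. A basis of a lattice in $K$ identifies $K\otimes\R$ with $\R^n$. Let $A$ be its embedding matrix and $q$ its Gram matrix. For a subspace $W\subseteq S$ we put
\[J(W)=(A^t)^{-1}(W\otimes\C)A^{-1}.\]
This is the same space of forms, written in the coordinates $\sigma_1,\dots,\sigma_n$. A matrix $X$ acts on forms by $d\rho(X)a=-X^ta-aX$.

\begin{lemma}\label{TwoCases}
Suppose that $q\in W$ and that $J(W)$ is stable under $\fsl(V)$. Then either $W=S$, or $W=S(B)$ for the decomposition $B_0=\R\cdot1$, $B_1=K^0\otimes\R$.
\end{lemma}

\begin{proof}
The matrix $A$ carries $1$ to $(1,\dots,1)^t$ and $K^0\otimes\C$ to $V\otimes\C$. Under $\fsl(V)$, the complex symmetric forms split into three non-isomorphic irreducible modules: the forms on the line, the mixed terms, and the forms on $V\otimes\C$. So $J(W)$ is a sum of some of these. It contains $P_K(\iota)$, which has nonzero components in the first and the third.
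\end{proof}

We can now prove the main results.

\begin{theorem}\label{Rigid}
For each $n$ there is a constant $C(n)$ with the following property. Let $K$ be an $S_n$ field and let $\Lambda$ be a lattice in $K$. Suppose that either
\begin{enumerate}[(i)]
\item $K$ has a complex place, or
\item $K$ is totally real, $rO_K\subseteq\Lambda\subseteq O_K$ for a positive integer $r$, and $d_K\geq(2rm_K)^{C(n)}$.
\end{enumerate}
Then $\Lambda$ is spectrally rigid.
\end{theorem}

\begin{proof}
By Theorem \ref{ThmSch} we may assume $n\geq4$. Let $\Lambda'$ be a lattice with $\theta_{\Lambda'}=\theta_\Lambda$. Choose bases of $\Lambda$ and $\Lambda'$ with reduced Gram matrices $q$ and $q'$. The pair $(q,q')$ lies in a family $\W\in\mathfrak F(n,2)$. Put $J=J(W_1)$. We claim that one of the following holds.
\begin{enumerate}[(a)]
\item $J$ is stable under $\fsl(V)$.
\item $n=4$, and $J$ contains the four matrices of the Klein group.
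\end{enumerate}

In case (i), let $\mathcal C$ be the conjugacy class of the involution $P_K(\iota)$. Since $W_1$ is rational, $W_1\otimes\C$ contains every $\gamma(q)$. So $\mathcal C\subseteq J$ by \eqref{Galois}. For rational $a,b\in W_1$, Proposition \ref{Maximal}(i) gives $aq^{-1}b+bq^{-1}a\in W_1$. Applying $\gamma\in G_\Q$, extending bilinearly and changing coordinates, we obtain
\begin{equation}\label{Triple}
a\tau b+b\tau a\in J\qquad\text{for all }a,b\in J\text{ and }\tau\in\mathcal C .
\end{equation}
With $b=\tau'\in\mathcal C$, this says that $J$ is stable under $d\rho(\tau\tau')$. If $\mathcal C$ is not of Klein type, Lemma \ref{Lie}(ii) gives (a). Otherwise take $a,\tau,b$ in \eqref{Triple} to be the three elements of $\mathcal C$. Their product is $1$, so $1\in J$ and (b) holds.

In case (ii), we apply \S\ref{Casimir} to the space $W_1$ of bilinear forms. The inner product with Gram matrix $\rho(q)$ is $\langle\cdot,\cdot\rangle_q$. By Proposition \ref{Maximal}(ii), the projection $\Pi$ depends only on $\W$. Since $\mathfrak F(n,2)$ is finite, we can choose $M$ depending only on $n$. So Corollary \ref{Stable} applies if $C(n)$ is large enough. If the resulting class $\mathcal C$ is not of Klein type, we get (a). Otherwise $J$ contains $1$, which corresponds to $q$, and it contains $d\rho(1-\tau)1=-2(1-\tau)$ for all $\tau\in\mathcal C$. This gives (b), and the claim is proved.

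If (a) holds, then $\Lambda\cong\Lambda'$ by Lemma \ref{TwoCases} and Proposition \ref{Large}. If (b) holds, consider the linear forms
\[\ell_0=\Tr_{K/\Q},\quad \ell_1=\sigma_1+\sigma_2-\sigma_3-\sigma_4,\quad \ell_2=\sigma_1-\sigma_2+\sigma_3-\sigma_4,\quad \ell_3=\sigma_1-\sigma_2-\sigma_3+\sigma_4\]
on $K\otimes\R$. The matrices of the Klein group span the same space of quadratic forms as $\ell_0^2,\dots,\ell_3^2$. In both cases leading to (b), $P_K(\iota)$ lies in the Klein group, so each $\ell_i$ is either real or purely imaginary. Let $B_i$ be the real line on which the $\ell_j$ with $j\neq i$ vanish. Then $q\in S(B)\subseteq W_1$, with $B_0=\R\cdot1$ and $B_1\oplus B_2\oplus B_3=K^0\otimes\R$. The group $G_\Q$ permutes $\ell_1,\ell_2,\ell_3$ transitively up to sign. So if $x\in K^0$ and $\ell_1(x)=0$, then $x=0$. Proposition \ref{Large} again gives $\Lambda\cong\Lambda'$.
\end{proof}

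\begin{corollary}
For all but finitely many totally real $S_n$ fields $K$ with $m_K=1$, the lattices $O_K$, $O_K^0$ and $O_K^\perp$ are spectrally rigid.
\end{corollary}

\begin{proof}
The orthogonal sums $\Z\oplus O_K^0$ and $\Z\oplus O_K^\perp$ lie between $nO_K$ and $O_K$. So Theorem \ref{Rigid} applies to them, and to $O_K$, once $d_K$ is large. Theta series are multiplicative in orthogonal sums. Orthogonal summands can be cancelled, since a lattice splits uniquely into indecomposable ones \cite{Kne}. Hence an orthogonal summand of a spectrally rigid lattice is spectrally rigid.
\end{proof}

From here on we use Kondo's theorem \cite{Kondo} that a field of degree $n$ and fundamental discriminant is an $S_n$ field. Recall that such a field has $m_K=1$.

\begin{theorem}\label{Complete}
Let $n\geq3$. Let $K$ be either an $S_n$ field with a complex place, or a totally real field of degree $n$ and fundamental discriminant $d_K\geq2^{C(n)}$. Then for every number field $L$,
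\[\theta_K=\theta_L\quad\text{if and only if}\quad K\cong L.\]
\end{theorem}

\begin{proof}
Suppose that $\theta_K=\theta_L$. By Theorem \ref{Rigid}, the lattices $O_K$ and $O_L$ are isometric. If $K$ has a complex place, Proposition \ref{ComplexIso} finishes the proof.

Let $K$ be totally real. Then $L$ has degree $n$, $|d_L|=d_K$, and the Minkowski form of $L$ is rational. By \eqref{Galois}, $P_L(\iota)$ commutes with $P_L(G_\Q)$. If it were nontrivial, it would define an automorphism of $L$ of order $2$. Its fixed field $F$ would have degree $n/2\geq2$, so $|d_F|\geq3$, and $d_F^2$ would divide $d_K$. This is impossible for a fundamental discriminant. So $L$ is totally real with $d_L=d_K$, and Theorem \ref{ThmMR} gives $K\cong L$.
\end{proof}

\begin{theorem}\label{Independent}
For $n\geq3$ and $k\geq2$ there is a constant $C(n,k)$ with the following property. Let $K_1,\dots,K_k$ be pairwise non-isomorphic totally real fields of degree $n$, with fundamental discriminants larger than $C(n,k)$. Let $\Lambda_j$ be lattices with $nO_{K_j}\subseteq\Lambda_j\subseteq O_{K_j}$. Then $\theta_{\Lambda_1},\dots,\theta_{\Lambda_k}$ are linearly independent. So are the theta series of $O_{K_1}^0,\dots,O_{K_k}^0$.
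\end{theorem}

\begin{proof}
The last claim follows from the first by taking $\Lambda_j=\Z\oplus O_{K_j}^0$. Suppose that the $\theta_{\Lambda_j}$ are dependent. Choose bases with reduced Gram matrices $q_j$ and embedding matrices $A_j$. Then $q=(q_j)$ lies in a family $\W\in\mathfrak F(n,k)$, with some vector $c$ as in \eqref{Relation}. If $C(n,k)$ is large, then Proposition \ref{Maximal}(ii), Corollary \ref{Stable} and Lemma \ref{TwoCases} show that each $W_j$ has the form $S(B)$, with one or two blocks.

\emph{Step 1: two of the projections determine each other.} Among the indices with $c_i\neq0$, choose $i$ with $\dim W_i$ maximal. For $j\neq i$ with $c_j\neq0$, let $X_j$ be the set of $x\in\Z^n$ for which some $y\in\Z^n$ satisfies
\begin{equation}\label{Match}
a_i[x]=a_j[y]\qquad\text{for all }a\in\W .
\end{equation}
By \eqref{Relation} these sets cover $\Z^n$, so we can fix $j$ with $X_j$ Zariski dense. If $a\in\W$ and $a_j=0$, then $a_i$ vanishes on $X_j$, so $a_i=0$. Thus $a_j\mapsto a_i$ is a well defined surjection $W_j\to W_i$. It is bijective by the choice of $i$. Let $\psi$ be its inverse.

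\emph{Step 2: $\psi$ is given by a rational matrix.} Identify $a_i\in W_i$ with the operator $q_i^{-1}a_i$, and likewise for $j$. In suitable orthonormal bases, $W_i$ and $W_j$ then consist of all symmetric matrices of a given block diagonal pattern. We have $\psi(1)=1$, and $\psi(X^2)=\psi(X)^2$ by Proposition \ref{Maximal}(i). So $\psi$ is a bijection on idempotents. It preserves those of rank one, since they are the nonzero idempotents that are not sums of two nonzero idempotents.

Each $X\in W_i$ can be written as $\sum_l\mu_lQ_l$, where the $Q_l\in W_i$ are $n$ idempotents of rank one with sum $1$. The $\psi(Q_l)$ are again idempotents of rank one with sum $1$, so $\psi(X)$ has the eigenvalues $\mu_l$. By Lemma \ref{Congruence} there is $g\in\GL_n(\R)$ with
\begin{equation}\label{Rational}
a_j=g^ta_ig\qquad\text{for all }a\in\W .
\end{equation}
Now \eqref{Match} says that $x=\epsilon gy$ for a sign change $\epsilon$ of the blocks of $W_i$. For some $\epsilon$, the corresponding vectors $x\in X_j$ span $\R^n$. Then $\epsilon g$ is rational, and it also satisfies \eqref{Rational}.

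\emph{Step 3: the fields $K_i$ and $K_j$ are isomorphic.} Condition \eqref{Rational} involves only $\W$, $i$ and $j$. So we may take $g$ from a finite subset of $\GL_n(\Q)$ that depends only on $n$ and $k$. We apply \S\ref{Casimir} to $E=K_i\times K_j$, the lattice $\Lambda_i\times\Lambda_j$, and the space of vectors $W=\{(gy,y):y\in\R^n\}$. Since $q_j=g^tq_ig$, the orthogonal projection onto $W$ is
\[\Pi=\frac12\begin{pmatrix}1&g\\ g^{-1}&1\end{pmatrix}.\]
Here $m_E=1$, $r=n$, and $M$ is bounded in terms of $n$ and $k$. The product of the odd primes ramified in $K_i$ is at least $d_{K_i}/8$. If $C(n,k)$ is large, Theorem \ref{Global} shows that one of these primes, say $p$, is not exceptional.

Let $N\subseteq G_\Q$ be the normal subgroup generated by the inertia groups above $p$. The space $\rho(A)W$ is the graph of $A_igA_j^{-1}$, and it is stable under $P_E(N)$. So $A_igA_j^{-1}$ intertwines the restrictions of $P_{K_j}$ and $P_{K_i}$ to $N$. The group $P_{K_i}(N)$ contains all transpositions, so it is $S_n$. By Lemma \ref{Criterion} we have $K_i\cong K_j$, a contradiction.
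\end{proof}

\begin{theorem}\label{Special}
Let $n\geq3$. A proper special subset contains the shapes of only finitely many totally real fields of degree $n$ and fundamental discriminant.
\end{theorem}

\begin{proof}
Let the subset be given by $H$ and $q_0$, and let $\mathfrak h\subsetneq\fsl_{n-1}(\R)$ be the Lie algebra of $H(\R)$. Suppose that the subset contains the shape of $K$. Then $\Lambda=\Z+nO_K=\Z\oplus O_K^\perp$ has a basis, consisting of $1$ and a basis of $O_K^\perp$, with Gram matrix
\[q=\mathrm{diag}(n,\ t\,h^tq_0h),\qquad t>0,\quad h\in H(\R).\]
Let $W\subseteq M_n(\R)$ be the rational space of endomorphisms $\mathrm{diag}(0,X)$ with $X\in\mathfrak h$. It is stable under the adjoint $Y^*=q^{-1}Y^tq$. The inner product with Gram matrix $\rho(q)$ is $\tr(XY^*)$. So the orthogonal complement of $W$ equals its complement for the pairing $\tr(XY)$, and $\Pi$ depends only on $H$.

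If $d_K$ is large in terms of $H$, Corollary \ref{Stable} shows that $AWA^{-1}$ is normalized by $\fsl(V)$. That is, $\mathfrak h$ is an ideal of the simple Lie algebra $\fsl_{n-1}(\R)$. This is a contradiction unless $\mathfrak h=0$.

If $\mathfrak h=0$ the special subset is finite, so it remains to bound $d_K$ for fields of one fixed shape. In a suitable basis $O_K^\perp$ then has Gram matrix $tq_1$, where $q_1$ is a fixed primitive integral matrix and $t$ is a positive integer. Since $[O_K:\Lambda]=n^{n-1}$, we have
\[n\,t^{n-1}\det q_1=n^{2(n-1)}d_K .\]
So $t^2$ divides $n^{2(n-1)}d_K$. No square larger than $4$ divides $d_K$, hence $t\leq2n^{n-1}$, and $d_K$ is bounded. In both cases Hermite's theorem completes the proof.
\end{proof}

\end{document}
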